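\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEs}{\mathcal{E}^{K_s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Regularity for nonsymmetric nonlocal operators]{A short proof of the weak Harnack inequality and H\"older estimates for nonsymmetric nonlocal operators}
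\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonlocal operator, nonsymmetric form, weak Harnack inequality, Moser iteration}
\subjclass[2010]{47G20, 35B65, 35K90}

\begin{abstract}
This article gives a short, self-contained proof of the weak parabolic Harnack inequality and the H\"older estimate of Kassmann and Weidner for nonlocal operators with nonsymmetric kernels. It rests on one Caccioppoli estimate for powers of a supersolution. The constant in this estimate vanishes with the exponent, so that Moser's iteration can be started at exponent zero. This replaces the logarithmic estimates, the weighted Poincar\'e inequality and the lemma of Bombieri and Giusti. The dual equation is covered as well. By a separate argument we show that for critical drifts the constants depend only on the norm of the drift.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with interior regularity for parabolic equations governed by
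\[
-Lu(x)=2\pv\int_{\R^d}(u(x)-u(y))K(x,y)\dd y,
\]
where the measurable kernel $K\ge 0$ need not be symmetric. We write $v_x=v(x)$, and we denote by $K_s$ and $K_a$ the kernels $\frac12(K(x,y)\pm K(y,x))$. The bilinear form of $L$ is
\begin{equation}\label{eq:form}
\begin{split}
\cE(u,\phi)&=\iint (u_x-u_y)\big(\phi_xK(x,y)-\phi_yK(y,x)\big)\dd y\dd x\\
&=\iint (u_x-u_y)\big((\phi_x-\phi_y)K_s(x,y)+(\phi_x+\phi_y)K_a(x,y)\big)\dd y\dd x .
\end{split}
\end{equation}
Kassmann and Weidner \cite{KW22} established a weak Harnack inequality and H\"older estimates when $K_s$ has order $\alpha$ in an integrated sense and $K_a$ acts as a drift. Our purpose is to reach their results by a more direct route.

\subsection{Main results}
Let $\Omega\subset\R^d$ be open and $I_R(t_0)=(t_0-R^\alpha,t_0+R^\alpha)$. For $t_0\in\R$, $0<R\le1$ and a ball $B_{2R}\subset\Omega$ we consider, with bounded $f$,
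\begin{equation}\label{PDE}\tag{PDE}
\partial_tu-Lu=f\quad\text{in }I_R(t_0)\times B_{2R}.
\end{equation}
The assumptions, which involve a constant $\Lambda$, are listed in Section~\ref{sec:ass}.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{KW22}}]\label{thm:main}
Let \eqref{K1}, \eqref{K2}, \eqref{Cutoff}, \eqref{Poinc} and \eqref{Sob} be satisfied with $\alpha\in(0,2)$ and $\theta\in[\frac d\alpha,\infty]$. There are $c,C>0$ and $\gamma\in(0,1)$, depending only on $d,\alpha,\theta,\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] Every nonnegative weak supersolution $u$ to \eqref{PDE} satisfies
\begin{equation}\label{eq:wHI}
\inf_{Q^\oplus}u\ \ge\ \frac{c}{|Q^\ominus|}\int_{Q^\ominus}u\ -\ 2R^\alpha\|f\|_{L^\infty},
\end{equation}
where
\begin{align*}
Q^\ominus&=\big(t_0-R^\alpha,\ t_0-R^\alpha+(R/2)^\alpha\big)\times B_{R/2},\\
Q^\oplus&=\big(t_0+R^\alpha-(R/2)^\alpha,\ t_0+R^\alpha\big)\times B_{R/2}.
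\end{align*}
\item[(ii)] Every weak solution $u$ to \eqref{PDE} with $f\equiv0$ satisfies
\begin{equation}\label{eq:HR}
|u(t,x)-u(s,y)|\le C\|u\|_{L^\infty(I_R(t_0)\times\R^d)}\Big(\frac{|x-y|+|t-s|^{1/\alpha}}{R}\Big)^{\gamma}
\end{equation}
for almost all $(t,x),(s,y)\in I_{R/2}(t_0)\times B_R$.
\end{itemize}
\end{theorem}

The proof extends to the dual operator $\widehat L$, whose form is $(u,\phi)\mapsto\cE(\phi,u)$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{KW22}}]\label{thm:dual}
If, in addition, \eqref{K1glob} holds and $\theta>\frac d\alpha$, then both assertions of Theorem~\ref{thm:main} are true with $\widehat L$ in place of $L$.
\end{theorem}

\begin{remark*}
(i) For \eqref{eq:HR}, a decay condition ($\infty$-Tail) on $K$ is imposed in \cite{KW22}. We do not need it.

(ii) In \cite{KW22} the last term of \eqref{eq:wHI} is printed as $cR^\alpha\|f\|_{L^\infty}$, with the same $c$ as in front of the mean. The example $u=1-t$, $f=-1$, $R=1$, $t_0=0$ shows that the two constants have to be different.

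(iii) For $\theta=\frac d\alpha$, the argument of \cite{KW22} gives constants that depend on a truncation level of the drift, which is chosen in \cite[Lemma 2.4]{KW22} and is not controlled by $\Lambda$. Sections~\ref{sec:prelim}--\ref{sec:holder} prove the theorems with this same dependence, and they are the part to be compared with \cite{KW22}. Section~\ref{sec:crit} then removes the dependence.

(iv) The estimates are robust as $\alpha\nearrow2$. For $\theta>\frac d\alpha$, the parameters $\alpha,\theta$ enter the constants only through a positive lower bound for $\alpha-\frac d\theta$. In Section~\ref{sec:crit}, they enter through positive lower bounds for $\alpha$ and $d-\alpha$.
\end{remark*}

\subsection{Discussion of assumptions}\label{sec:ass}
The assumptions are those of \cite{KW22}, with all constants merged into one number $\Lambda\ge1$. For a symmetric kernel $J\ge0$ put $\cE^J_B(v)=\iint_{B\times B}(v_x-v_y)^2J$.

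The first two conditions say that $K_a$ is of lower order and does not destroy coercivity. There are symmetric kernels $J,j\ge 0$ such that for all balls $B\subset\Omega$ of radius at most $2$ and all $v\in L^2(B)$ with $\cEs_B(v)<\infty$,
\begin{gather}
\Big\|\int_B\frac{|K_a(\cdot,y)|^2}{J(\cdot,y)}\dd y\Big\|_{L^\theta(B)}\le\Lambda,\qquad \cE^J_B(v)\le\Lambda\cEs_B(v),\label{K1}\tag{$\mathrm{K1}_{loc}$}\\
j\le\Lambda K\ \text{ in }B\times B,\qquad \cEs_B(v)\le\Lambda\cE^j_B(v).\label{K2}\tag{K2}
\end{gather}
The next three conditions concern $K_s$ alone. Let $0<\rho\le r\le1$ and $B_{r+\rho}\subset\Omega$. There is a radially decreasing Lipschitz function $0\le\tau\le1$, equal to $1$ in $B_r$ and to $0$ outside $B_{r+\rho}$, with
\begin{equation}\label{Cutoff}\tag{Cutoff}
\sup_{x\in B_{r+\rho}}\int_{\R^d}(\tau_x-\tau_y)^2K_s(x,y)\dd y\le\Lambda\rho^{-\alpha}.
\end{equation}
Moreover, for all square integrable $v$, with $[v]_{B_r}$ denoting the mean,
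\begin{gather}
\int_{B_r}(v-[v]_{B_r})^2\le\Lambda r^\alpha\cEs_{B_r}(v),\label{Poinc}\tag{Poinc}\\
\|v^2\|_{L^{\frac d{d-\alpha}}(B_r)}\le\Lambda\cEs_{B_{r+\rho}}(v)+\Lambda\rho^{-\alpha}\|v^2\|_{L^1(B_{r+\rho})}.\label{Sob}\tag{Sob}
\end{gather}
As in \cite{KW22}, the last condition presupposes $\alpha<d$. For the dual operator one requires, besides \eqref{K1},
\begin{equation}\label{K1glob}\tag{$\mathrm{K1}_{glob}$}
\Big\|\int_{\R^d}\frac{|K_a(\cdot,y)|^2}{J(\cdot,y)}\dd y\Big\|_{L^\theta(\R^d)}\le\Lambda,\qquad J\text{ satisfies \eqref{Cutoff}}.
\end{equation}

\subsection{Strategy of proof}
The proof in \cite{KW22} uses separate Caccioppoli estimates for powers and for the logarithm of $u$. These feed two Moser iterations, in which the dependence on the initial exponent is tracked, and, through a weighted Poincar\'e inequality, two weak $L^1$-estimates for $\log u$. The pieces are joined by the lemma of Bombieri and Giusti \cite{BG72}. Two observations shorten this.

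First, the kernel $\tau_x^2K(x,y)$ is the sum of the symmetric kernel $(\tau_x\wedge\tau_y)^2(K_s-|K_a|)$ and a \emph{nonnegative} remainder. The remainder contains both the drift and the cutoff error, and only the negative part of the integrand has to be estimated against it. This gives the Caccioppoli estimate for $v=(1+u)^{p/2}$ in a few lines.

Second, this estimate bounds the energy of $v$ by $|p|$ times $\int v^2$. For small $p<0$ it follows that $v$ is almost constant, which yields a growth lemma. For $p_n=\kappa^{-n}$, where $\kappa=1+\frac\alpha d$, it leads to
\[
X_{n-1}\le C+Cn^{12}\kappa^{-n}X_n^\kappa,\qquad X_n=\int_{Q_n}(1+u)^{p_n},
\]
on increasing cylinders $Q_n$, provided the medians of $u$ are bounded. As $n\to\infty$, the integral $X_n$ tends to a volume, however large $u$ is. Hence a downward induction bounds $X_0$, and this is the weak Harnack inequality.

\subsection{Related literature}
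Testing with powers and iterating is the method of Moser \cite{Mos64,Mos71}. It was carried over to symmetric nonlocal operators in \cite{Kas09,FK13} and to nonsymmetric ones in \cite{KW22}. Growth lemmas go back to De Giorgi and Landis; see \cite{LSU68} for the propagation of measure estimates in time. The weak Harnack inequality is known to follow from such lemmas by covering arguments, see \cite{DT84,LZ19}. We are not aware of an earlier use of the downward induction in Proposition~\ref{prop:L1}.

Nonlocal proofs that avoid logarithms and coverings are given in \cite{Pra23,Lia24}, see also \cite{CN25}. They exploit a pointwise lower bound on the kernel. No such bound is available here, since the assumptions allow $K$ to vanish on large sets.

We borrow several devices and reprove them where they occur. The layer cake argument for \eqref{eq:compare} is from \cite{DK13} and \cite[Lemma 2.6]{KW22}. The first inequality in Lemma~\ref{lem:alg} is the classical one of Stroock and Varopoulos. The truncation of the drift is as in \cite{Sta65,KW22}, the shift of the dual equation is taken from \cite{KW22}, and the tails in Section~\ref{sec:holder} are treated as in \cite{Sil06,FK13}. In Section~\ref{sec:crit} we choose levels adaptively, in the spirit of \cite{KM94}, and use a weight reminiscent of a ground state transform. For second order elliptic equations with critical drift, estimates depending only on the norm can be found in \cite{NU12}.

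\subsection{Outline}
Section~\ref{sec:prelim} fixes the solution concept and the notation. The Caccioppoli estimate is proved in Section~\ref{sec:cacc}, the weak Harnack inequality in Section~\ref{sec:wHI} and the H\"older estimate in Section~\ref{sec:holder}. Section~\ref{sec:dual} is needed only for Theorem~\ref{thm:dual}. Section~\ref{sec:crit} deals with the constants for $\theta=\frac d\alpha$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak solution concept}
For a ball $B$, let $V(B|\R^d)$ consist of all $v:\R^d\to\R$ with $v|_B\in L^2(B)$ and $\iint_{B\times\R^d}(v_x-v_y)^2K_s<\infty$. Its elements that vanish outside $B$ are called test functions.

\begin{definition}\label{def:sol}
Let $u\in L^2_{loc}(I;V(B|\R^d))$ and $\partial_tu\in L^1_{loc}(I;L^2(B))$. We call $u$ a weak supersolution to $\partial_tu-Lu=f$ in $I\times B$ if
\[
(\partial_tu(t),\phi)+\cE(u(t),\phi)\ge(f(t),\phi)
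\]
for almost every $t\in I$ and all test functions $\phi\ge0$. It is a weak solution if equality holds. For $\widehat L$, one replaces $\cE(u(t),\phi)$ by $\cE(\phi,u(t))$ and also asks that $u\in L^2_{loc}(I;L^{2\theta'}(\R^d))$.
\end{definition}

Nonnegative means nonnegative in $I\times\R^d$. Suprema and infima of solutions are essential ones. We use the locally absolutely continuous representative of $u:I\to L^2(B)$, so that the chain rule in time is available.

\subsection{Auxiliary results}
Replace $K$ by $R^{d+\alpha}K(x_0+Rx,x_0+Ry)$, where $x_0$ is the center of $B_{2R}$, and do the same for $J$ and $j$. This preserves the assumptions. Hence we may take $R=1$, $t_0=0$ and $\Omega=B_2=B_2(0)$. After this scaling,
\begin{equation}\label{eq:W}
W(x):=\int_{B_2}\frac{|K_a(x,y)|^2}{J(x,y)}\dd y\quad\text{satisfies}\quad\|W\|_{L^\theta(B_2)}\le\Lambda R^{\alpha-d/\theta}\le\Lambda .
\end{equation}
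For the dual equation, the integral defining $W$ is taken over $\R^d$. From \eqref{Cutoff} with $r=\rho=s/2$ we obtain
\begin{equation}\label{eq:tail}
\int_{\R^d\setminus B_s(z)}K_s(x,y)\dd y\le4\Lambda s^{-\alpha}\qquad\text{if }B_s(z)\subset B_2,\ x\in B_{s/2}(z).
\end{equation}

We put $\nu=\frac\alpha d$ and $\kappa=1+\nu$. The constants $c,C>0$ may change from line to line. Whenever radii $\frac12\le r<r+\rho\le1$ are given, we write $B=B_{r+\rho}$, let $\tau$ be the function from \eqref{Cutoff}, and set
\begin{gather*}
\sigma(x,y)=\tau_x\wedge\tau_y,\qquad k(x,y)=K(x,y)\wedge K(y,x)=K_s(x,y)-|K_a(x,y)|,\\
\cD^J(v)=\iint\sigma^2(v_x-v_y)^2J,\qquad\cD=\cD^{K_s}.
\end{gather*}

\begin{lemma}
If $v\in L^2(B)$ and $\cD(v)<\infty$, then
\begin{gather}
\cD^J(v)+\cD(v)\le C\cD^k(v),\label{eq:compare}\\
\|\tau^2v^2\|_{L^{1/(1-\nu)}}+\cEs_{\R^d}(\tau v)\le C\cD(v)+C\rho^{-2}\int_Bv^2.\label{eq:sob}
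\end{gather}
\end{lemma}

\begin{proof}
For every symmetric kernel we have $\cD^J(v)=\int_0^1\cE^J_{\{\tau^2>s\}}(v)\dd s$, and the sets $\{\tau^2>s\}$ are balls. Since $j\le\Lambda k$ by the symmetry of $j$, \eqref{eq:compare} follows from \eqref{K1} and \eqref{K2}. Next,
\[
|\tau_xv_x-\tau_yv_y|\le\sigma|v_x-v_y|+(\tau_x-\tau_y)_+|v_x|+(\tau_y-\tau_x)_+|v_y| .
\]
With \eqref{Cutoff} this bounds the second term in \eqref{eq:sob}. For the first one, apply \eqref{Sob} to $\tau v$ on the balls $B_1\subset B_2$.
\end{proof}

For a bounded test function $\phi$ supported in $\overline{B_1}$ and $u\in V(B_2|\R^d)$, the integral \eqref{eq:form} converges absolutely. On $B_2\times B_2$ this follows from the Cauchy--Schwarz inequality and \eqref{K1}. Elsewhere one has $|\phi_x+\phi_y||K_a|\le|\phi_x-\phi_y|K_s$.

\section{Caccioppoli-type estimates}\label{sec:cacc}

\subsection{Two elementary lemmas}

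\begin{lemma}\label{lem:test}
Let $u\in V(B_2|\R^d)$, and let $\Theta\ge0$ be bounded on $B$ with $\cD(\Theta)<\infty$. Put $P_{xy}=\Theta_x(u_y-u_x)$, and suppose that $(P_{xy})_-\le\min\{F_xD_{xy},G_x\}$ for $x\in B$, $y\in\R^d$, with nonnegative functions $F,D,G$. Then $\tau^2\Theta$ is a test function and
\begin{align*}
-\cE(u,\tau^2\Theta)\ge{}&\iint\sigma^2(P_{xy}+P_{yx})k-C\rho^{-2}\int_BG\\
&-C\Big(\iint\sigma^2D^2(J+K_s)\Big)^{1/2}\Big(\int_B(\tau^2W+\rho^{-2})F^2\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
The first claim follows by applying \eqref{eq:sob} twice. With $\delta=(\tau_x-\tau_y)_+$ we have $\tau_x=\sigma+\delta$. Therefore
\[
\tau_x^2K(x,y)=\sigma^2k+T,\qquad 0\le T\le2\sigma^2|K_a|+4\sigma\delta K_s+2\delta^2K_s .
\]
By \eqref{eq:form},
\begin{align*}
-\cE(u,\tau^2\Theta)&=\iint\big(P_{xy}\tau_x^2K(x,y)+P_{yx}\tau_y^2K(y,x)\big)\\
&\ge\iint\sigma^2(P_{xy}+P_{yx})k-2\iint(P_{xy})_-T .
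\end{align*}
Moreover, $(P_{xy})_-T\le\sigma D_{xy}F_x(2\tau_x|K_a|+4\delta K_s)+2G_x\delta^2K_s$. We conclude by the Cauchy--Schwarz inequality, the definition of $W$ and \eqref{Cutoff}.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $p<1$, $p\ne0$ and $\lambda=\frac{|p|}{1-p}$. Given $U>0$, put $v=U^{p/2}$ and $P_{xy}=|p|U_x^{p-1}(U_y-U_x)$. Then
\[
P_{xy}+P_{yx}\ge\frac4\lambda(v_x-v_y)^2,\qquad(P_{xy})_-\le\min\{2v_x|v_x-v_y|,\ |p|v_x^2\}.
\]
\end{lemma}

\begin{proof}
We have $|v_x-v_y|=\frac{|p|}2\big|\int_{U_x}^{U_y}s^{p/2-1}\dd s\big|$ and
\[
P_{xy}+P_{yx}=|p|(1-p)(U_y-U_x)\int_{U_x}^{U_y}s^{p-2}\dd s .
\]
So the first claim is the Cauchy--Schwarz inequality. For the second one let $U_y<U_x$. Then $|v_x-v_y|\ge\frac{|p|}2U_x^{p/2-1}(U_x-U_y)$ and $U_x-U_y\le U_x$.
\end{proof}

\subsection{The basic form}

\begin{proposition}\label{prop:cacc}
Let $u\ge0$ be a supersolution in $(-1,1)\times B_2$ with $f\equiv0$. Let $p\le\kappa^{-1}$, $p\neq0$, and $v=(1+u)^{p/2}$. Then, for almost every $t$,
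\begin{equation}\label{eq:cacc}
\sgn(p)\,\ddt\int\tau^2v^2\ \ge\ \frac c{|p|}\cEs_{B_r}(v)-C|p|\rho^{-2}\int_{B}v^2 .
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:test} with $\Theta=|p|(1+u)^{p-1}$. By Lemma~\ref{lem:alg} we may take $F=2v$, $D_{xy}=|v_x-v_y|$ and $G=|p|v^2$. Note that $\lambda\le C\min\{|p|,1\}$. Thus the supersolution property, \eqref{eq:compare} and Young's inequality give
\begin{equation}\label{eq:precacc}
\sgn(p)\,\ddt\int\tau^2v^2\ \ge\ \frac c\lambda\cD(v)-C\lambda\int\tau^2v^2W-C|p|\rho^{-2}\int_Bv^2 .
\end{equation}
We split $W\le M+(W-M)_+$. By H\"older's inequality and \eqref{eq:sob}, the term containing $W$ can be absorbed into the other two as soon as
\begin{equation}\label{eq:M}
\lambda^2\|(W-M)_+\|_{L^{1/\nu}(B_2)}\le\delta_0
\end{equation}
for a small constant $\delta_0$. This holds for all $p\le\kappa^{-1}$ if $M$ is large. Finally, $\cD(v)\ge\cEs_{B_r}(v)$.
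\end{proof}

If $\theta>\frac d\alpha$, then $M$ depends only on $d,\alpha,\theta,\Lambda$. Indeed, $\|(W-M)_+\|_{L^{1/\nu}}\le\|W\|_{L^\theta}^{\theta\nu}M^{1-\theta\nu}$ for finite $\theta$, and one can take $M=\|W\|_{L^\infty}$ for $\theta=\infty$. If $\theta=\frac d\alpha$, we allow the constants in \eqref{eq:cacc} and in Sections~\ref{sec:wHI} and~\ref{sec:holder} to depend on $M$.

\subsection{The dual form}\label{sec:dual}
Here the assumptions of Theorem~\ref{thm:dual} are in force. Let $u\ge0$ have the regularity required in the first sentence of Definition~\ref{def:sol}. We call $u$ a \emph{shifted supersolution} if there are a function $m=m(t)$ and a number $N\ge1$ such that
\[
(\partial_tu,\phi)+\cE(\phi,u-m)\ge0,\qquad|m|\le Nu\ \text{ in }(-1,1)\times B_2,\qquad N^2\|W\|_{L^\theta}\le\Lambda
\]
for almost every $t$ and all bounded test functions $\phi\ge0$ supported in $\overline{B_1}$.

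\begin{proposition}\label{prop:caccdual}
Shifted supersolutions satisfy \eqref{eq:cacc} with $C(1+|p|)^b$ in place of $C$, where $b=b(d,\alpha,\theta)$.
\end{proposition}

\begin{proof}
Let $U=1+u$ and $\phi=|p|\tau^2U^{p-1}$. Let $\cE^*$ be the form of the kernel $K(y,x)$, to which Lemma~\ref{lem:test} applies as well. By \eqref{eq:form},
\begin{equation}\label{eq:dualid}
\cE(\phi,u-m)=\cE^*(u,\phi)+2\iint\big((u_x-m)\phi_x-(u_y-m)\phi_y\big)K_a .
\end{equation}
We have $(u-m)\phi=(\tau v)(\tau w)$, where $w=|p|\big(v-(m+1)v^{1-2/p}\big)$. From $|m+1|\le NU=Nv^{2/p}$ and the mean value theorem we get, in $B_2$,
\[
|w|\le2N|p|v,\qquad|w_x-w_y|\le2N(1+|p|)|v_x-v_y| .
\]
Since $J$ satisfies \eqref{eq:tail} and \eqref{K1}, the bound \eqref{eq:sob} also holds for $\cE^J_{\R^d}$. Put $W'=N^2(1+|p|)^2W$, and note that $|p|\le\lambda(1+|p|)$. The modulus of the last integral in \eqref{eq:dualid} is at most
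\begin{multline*}
\Big(\cE^J_{\R^d}(\tau v)\int\tau^2w^2W\Big)^{1/2}+\Big(\cE^J_{\R^d}(\tau w)\int\tau^2v^2W\Big)^{1/2}\\
\le C\Big(\cD(v)+\lambda^2\rho^{-2}\int_Bv^2\Big)^{1/2}\Big(\int\tau^2v^2W'\Big)^{1/2}.
\end{multline*}
By Young's inequality, \eqref{eq:precacc} holds with $W'$ in place of $W$. As $\|W'\|_{L^\theta}\le\Lambda(1+|p|)^2$ and $\theta>\frac d\alpha$, we conclude as before with $M=C(1+|p|)^b$.
\end{proof}

\section{Weak parabolic Harnack inequalities}\label{sec:wHI}

In the next three statements, $u\ge0$ is a supersolution with $f\equiv0$, in which case $b=0$, or a shifted supersolution. Both classes are invariant under multiplication by positive numbers. Put
\[
I^\ominus_r=(-1,-1+r^\alpha),\quad I^\oplus_r=(1-r^\alpha,1),\quad Q_r^\ominus=I_r^\ominus\times B_r,\quad Q_r^\oplus=I_r^\oplus\times B_r .
\]
Let $\circ$ stand for $\ominus$ if $p>0$ and for $\oplus$ if $p<0$. We multiply \eqref{eq:cacc} by a piecewise linear function of time that equals $1$ on $I_r^\circ$ and $0$ on $(-1,1)\setminus I^\circ_{r+\rho}$. Its slope is at most $2/(\alpha\rho)$. Integrating over $(t,1)$ if $p>0$ and over $(-1,t)$ if $p<0$, we find
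\begin{equation}\label{eq:energy}
\sup_{I_r^\circ}\int_{B_r}v^2+\frac1{|p|}\int_{I_r^\circ}\cEs_{B_r}(v)\dd t\le C(1+|p|)^{b+1}\rho^{-2}\int_{Q^\circ_{r+\rho}}v^2 .
\end{equation}
Moreover, H\"older's inequality and \eqref{Sob} give, for any $w\ge0$,
\begin{equation}\label{eq:parsob}
\int_{Q_r^\circ}w^{2\kappa}\le C\Big(\sup_{I_r^\circ}\int_{B_r}w^2\Big)^{\nu}\int_{I_r^\circ}\Big(\cEs_{B_{r+\rho}}(w)+\rho^{-2}\int_{B_{r+\rho}}w^2\Big)\dd t .
\end{equation}

We begin with the growth lemma. Its hypothesis is
\begin{equation}\label{eq:half}
|\{u(t_1)\ge1\}\cap B_{1/2}|\ge\tfrac12|B_{1/2}|\quad\text{for some }t_1\in(-1,0).
\end{equation}

\begin{lemma}\label{lem:measure}
For every $\delta>0$ there is $a>0$, independent of $u$, such that \eqref{eq:half} implies $|\{u<a\}\cap Q^\oplus_{3/4}|\le\delta$.
\end{lemma}

\begin{proof}
Let $p\in(-1,0)$, $A=2^{1/|p|}$ and $v=(1+Au)^{p/2}$. Then $0<v\le1$, and $v^2\le\frac12$ where $u\ge1$. By \eqref{eq:cacc} with $r=\frac12$ and $\rho=\frac14$, we have for $t\ge t_1$
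\[
2\int_{B_{3/4}}(1-v(t))\ge\int\tau^2(1-v(t)^2)\ge\tfrac14|B_{1/2}|-C|p| .
\]
For small $|p|$, the mean of $v(t)$ over $B_{3/4}$ is therefore at most $1-2\eta$, where $\eta=\eta(d)>0$. By \eqref{Poinc} and \eqref{eq:energy},
\[
\eta^2\,|\{v>1-\eta\}\cap Q^\oplus_{3/4}|\le C\int_{I^\oplus_{3/4}}\cEs_{B_{3/4}}(v)\dd t\le C|p| .
\]
Choose $p$ such that also $C|p|\le\eta^2\delta$. Since $v\ge1-Au$, the claim holds with $a=\eta/A$.
\end{proof}

\begin{proposition}[growth lemma]\label{prop:growth}
There is $\eps_0\in(0,1)$, independent of $u$, such that \eqref{eq:half} implies $u\ge\eps_0$ in $Q^\oplus_{1/2}$.
\end{proposition}

\begin{proof}
Let $\eps>0$, $r_n=\frac12+2^{-n-2}$ and $Y_n=\int_{Q^\oplus_{r_n}}(1+u/\eps)^{-\kappa^n}$. We combine \eqref{eq:parsob} and \eqref{eq:energy}, with $p=-\kappa^n$ and $\rho=2^{-n-4}$, to get $Y_{n+1}\le C^{n+1}Y_n^\kappa$. Hence $Y_n^{\kappa^{-n}}\le C_1Y_0$ for all $n$. Letting $n\to\infty$ and using Lemma~\ref{lem:measure},
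\[
\sup_{Q^\oplus_{1/2}}(1+u/\eps)^{-1}\le C_1\int_{Q^\oplus_{3/4}}(1+u/\eps)^{-1}\le C_1\big(\delta+|B_1|\,\eps/a\big).
\]
Choose first $\delta$ and then $\eps$ such that the right-hand side is at most $\frac12$. Then $u\ge\eps$ in $Q^\oplus_{1/2}$.
\end{proof}

The next proposition takes the place of the lemma of Bombieri and Giusti.

\begin{proposition}[iteration from exponent zero]\label{prop:L1}
If \eqref{eq:half} fails, then $\int_{Q^\ominus_{1/2}}u\le C$.
\end{proposition}

\begin{proof}
We may assume $u\in L^1(Q_1^\ominus)$. Otherwise, intersect all cylinders with $\{t>t_*\}$, which affects neither \eqref{eq:energy} for $p>0$ nor \eqref{eq:parsob}, and let $t_*\searrow-1$ at the end. Put
\[
p_n=\kappa^{-n},\quad\rho_n=\frac1{8n^2},\quad r_0=\frac12,\quad r_n=r_{n-1}+2\rho_n<1,\quad X_n=\int_{Q^\ominus_{r_n}}(1+u)^{p_n}.
\]
Fix $n\ge1$, and let $v=(1+u)^{p_n/2}$, $w=(v-2)_+$ and $B=B_{r_{n-1}+\rho_n}$. At each time in $(-1,0)$, the function $w$ vanishes on half of $B_{1/2}$. So \eqref{Poinc} gives $\int_Bw^2\le C\cEs_B(w)\le C\cEs_B(v)$. By \eqref{eq:parsob} and \eqref{eq:energy},
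\[
\int_{Q^\ominus_{r_{n-1}}}w^{2\kappa}\le C\big(\rho_n^{-2}X_n\big)^\nu\cdot\rho_n^{-2}\cdot p_n\rho_n^{-2}X_n .
\]
Since $(1+u)^{p_{n-1}}=v^{2\kappa}\le(2+w)^{2\kappa}$, there is a constant $C_0\ge|B_1|$ with
\begin{equation}\label{eq:rec}
X_{n-1}\le C_0+C_0\,n^{12}\kappa^{-n}X_n^\kappa\qquad(n\ge1).
\end{equation}
Fix $n_0$, depending only on $C_0$ and $\kappa$, such that $n^{12}\kappa^{-n}(2C_0)^\kappa\le1$ for $n>n_0$. For these $n$, the bound $X_n\le2C_0$ implies $X_{n-1}\le2C_0$. By dominated convergence, $\limsup_nX_n\le|B_1|$, so $X_n\le2C_0$ does hold for all large $n$. Hence $X_{n_0}\le2C_0$, and $n_0$ further applications of \eqref{eq:rec} give $X_0\le C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:dual}(i)]
Let $m(t)=(t+1)\|f\|_{L^\infty}$. Then $\widetilde u=u+m$ is a supersolution with right-hand side zero, respectively a shifted supersolution with $N=1$. Let $l>\eps_0^{-1}\inf_{Q^\oplus_{1/2}}\widetilde u$. By Proposition~\ref{prop:growth}, condition \eqref{eq:half} fails for $\widetilde u/l$. So Proposition~\ref{prop:L1} gives $\int_{Q^\ominus_{1/2}}\widetilde u\le Cl$. Consequently,
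\[
\int_{Q^\ominus_{1/2}}u\le C\Big(\inf_{Q^\oplus_{1/2}}u+2\|f\|_{L^\infty}\Big).\qedhere
\]
\end{proof}

\section{Pointwise regularity estimates}\label{sec:holder}

The H\"older estimate follows from the growth lemma alone. We use that lemma on smaller balls inside $B_2$, where \eqref{eq:M} remains true with the same $M$ after rescaling.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $|u|\le\frac12$ in $(-1,1)\times\R^d$. Let $(t_1,x_1)\in I_{1/2}(0)\times B_1$. We will choose positive constants $a\le2^{-3-1/\alpha}$, $\gamma\le\frac\alpha2$ and $r_0\le(1-2^{-\alpha})^{1/\alpha}$ such that
\begin{equation}\label{eq:osc}
\osc_{Z_n}u\le a^{n\gamma},\qquad\text{where}\quad Z_n=(t_1-r_n^\alpha,t_1)\times B_{r_n}(x_1),\quad r_n=r_0a^n .
\end{equation}
This implies \eqref{eq:HR} at Lebesgue points, because two points of $I_{1/2}(0)\times B_1$ with $|x-y|+|t-s|^{1/\alpha}<r_n$ lie in a common cylinder $Z_n$.

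For $n=0$, \eqref{eq:osc} is clear. Assume it for the indices $0,\dots,n$. Let $\varrho=2r_{n+1}$, $s=t_1-2\varrho^\alpha$ and
\[
Z=(s,t_1)\times B_{2\varrho}(x_1)\subset(t_1-r_n^\alpha,t_1)\times B_{r_n/2}(x_1).
\]
The solutions $a^{-n\gamma}(u-\inf_{Z_n}u)$ and $1-a^{-n\gamma}(u-\inf_{Z_n}u)$ take values in $[0,1]$ on $Z_n$. One of them, say $z$, is at least $\frac12$ on half of $B_{\varrho/2}(x_1)$ at time $s+\varrho^\alpha/2$. By the induction hypothesis and $|u|\le\frac12$,
\[
z_-(t,y)\le\sum_{i=0}^na^{(i-1-n)\gamma}\,\mathbf 1_{\{|y-x_1|\ge r_i\}}\qquad\text{for }s<t<t_1 .
\]
Thus \eqref{eq:tail} shows that $F=4\sup_{(t,x)\in Z}\int z_-(t,y)K_s(x,y)\dd y$ satisfies
\[
\varrho^\alpha F\le C\sum_{i\ge1}a^{i(\alpha-\gamma)}\le C\sum_{i\ge1}a^{i\alpha/2}\le\frac{\eps_0}{16},
\]
once $a$ is fixed small enough. For test functions $\phi\ge0$ on $B_{2\varrho}(x_1)$ we have
\[
\cE(z_-,\phi)=-2\iint\phi(x)z_-(y)K(x,y)\ge-F\int\phi .
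\]
Hence $\widetilde z=z_++F(t-s)$ is a nonnegative supersolution in $Z$. Proposition~\ref{prop:growth}, rescaled to $Z$ and applied to $2\widetilde z$, gives $\widetilde z\ge\eps_0/2$ in $Z_{n+1}$. So $z\ge\eps_0/4$ there, and
\[
\osc_{Z_{n+1}}u\le(1-\eps_0/4)\,a^{n\gamma}.
\]
It remains to choose $\gamma$ with $a^\gamma\ge1-\eps_0/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}(ii)]
We follow the same induction. Now $z=\pm a^{-n\gamma}u+m_0$, with a constant $|m_0|\le2a^{-n\gamma}$, need not be a solution. Put
\[
\widetilde z=z_++F(t-s)+\frac{\eps_0}8,\qquad m=m_0+F(t-s)+\frac{\eps_0}8,\qquad N=\frac{17}{\eps_0}a^{-n\gamma}.
\]
Then $|m|\le N\widetilde z$. Since $\widetilde z-m=\pm a^{-n\gamma}u+z_-$ and $\cE(\phi,z_-)\ge-F\int\phi$, we have $(\partial_t\widetilde z,\phi)+\cE(\phi,\widetilde z-m)\ge0$ in $Z$. If $2\gamma\le\alpha-\frac d\theta$ and $r_0$ is small, then $N^2\varrho^{\alpha-d/\theta}\le1$ for every $n$. By \eqref{eq:W}, $\widetilde z$ then becomes a shifted supersolution after rescaling. As before, $\widetilde z\ge\eps_0/2$ and thus $z\ge\eps_0/4$ in $Z_{n+1}$.
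\end{proof}

\section{Uniform constants in the critical case}\label{sec:crit}

Let $\theta=\frac d\alpha=\frac1\nu$. It remains to show that the constants in Theorem~\ref{thm:main} can be chosen independently of the level $M$ in \eqref{eq:M}. In this section no constant depends on $M$, and $u\ge0$ is a supersolution with $f\equiv0$.

There is $p_*=p_*(d,\alpha,\Lambda)\in(0,\kappa^{-1})$ such that \eqref{eq:M} holds with $M=0$ whenever $|p|\le p_*$. So Lemma~\ref{lem:measure} is already uniform. After enlarging $n_0$, the same is true of the bound $X_{n_0}\le2C_0$. Larger exponents occur only in the iteration in Proposition~\ref{prop:growth} and in the last $n_0$ steps of Proposition~\ref{prop:L1}. We replace these by Lemmas~\ref{lem:DG} and~\ref{lem:RH}.

Both lemmas use that a function in $L^{1/\nu}$ is large at only a few scales. Define $q\in(1,\frac1\nu)$ by $1-\frac1q=(1-\nu)(1-\frac\nu2)$. For a finite measure $\mu$ and a function $V\ge0$, put
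\[
\omega(s)=s^{\nu-1/q}\sup_{\mu(E)\le s}\|V\|_{L^q(E,\mu)} .
\]
Then, for every $s>0$,
\begin{equation}\label{eq:hardy}
\sum_{n\ge0}\omega(2^{-n}s)^{1/\nu}\le C\int V^{1/\nu}\dd\mu .
\end{equation}
Indeed, let $g$ be the decreasing rearrangement of $V^q$, let $\bar g(s)=\frac1s\int_0^sg$, and let $\beta=\frac1{q\nu}>1$. Then $\omega(s)^{1/\nu}\le s\bar g(s)^\beta\le2\int_{s/2}^s\bar g^\beta$. Now use Hardy's inequality $\int_0^\infty\bar g^\beta\le(\frac\beta{\beta-1})^\beta\int_0^\infty g^\beta$.

\begin{lemma}\label{lem:DG}
There are $s_0,c>0$ such that $u\ge c$ in $Q^\oplus_{1/2}$ whenever $|\{u(t)<1\}\cap B_{5/8}|\le s_0$ for all $t\in I^\oplus_{5/8}$.
\end{lemma}

\begin{proof}
Define $\omega$ with $V=W$ and the Lebesgue measure on $B_2$. Let $A\ge1$ and $\ell=-\log(u+e^{-A})\le A$. Suppose that $l\ge0$, $s>0$ and
\begin{equation}\label{eq:level}
|\{\ell(t)>l\}\cap B_{r+\rho}|\le s\qquad\text{for all }t\in I^\oplus_{r+\rho}.
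\end{equation}
Let $w=(\ell-l)_+$ and $z=w^{1+\nu/2}$. We use Lemma~\ref{lem:test} with $\Theta=2we^\ell$. Here
\[
P_{xy}=2w_x(e^{\ell_x-\ell_y}-1)\ge2w_x(e^{w_x-w_y}-1).
\]
From $e^\xi-1\ge\xi+\frac12\xi_+^2$ we infer
\begin{gather*}
P_{xy}+P_{yx}\ge\big(2+(w_x\vee w_y)\big)(w_x-w_y)^2\ge c(w_x-w_y)^2+c(z_x-z_y)^2,\\
(P_{xy})_-\le2w_x\min\{(w_y-w_x)_+,1\}\le\min\{2w_x^{1-\nu/2}|z_x-z_y|,\ 2w_x\}.
\end{gather*}
Put $Y=\int\tau^2w^2$ and $S=\|\tau^2w^2\|_{L^{1/(1-\nu)}}$. We absorb the energy of $z$ by \eqref{eq:compare} and Young's inequality, and apply \eqref{eq:sob} to $w$. With H\"older's inequality, this gives on $I^\oplus_{r+\rho}$
\begin{align*}
Y'+cS&\le C\int(\tau w)^{2-\nu}W+C\rho^{-2}A^2s\\
&\le CS^{1-\nu/2}\,\omega(s)\,s^{\nu(1-\nu)/2}+C\rho^{-2}A^2s .
\end{align*}
By Young's inequality and $Y\le s^\nu S$,
\[
Y'+cs^{-\nu}Y\le Cs^{1-\nu}\big(\omega(s)^{2/\nu}+\rho^{-2}A^2s^\nu\big).
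\]
Since $Y\le A^2s$ and $e^{-c\rho s^{-\nu}}\le C\rho^{-1}s^\nu$, it follows that $Y\le Cs(\omega(s)^{2/\nu}+\rho^{-2}A^2s^\nu)$ on $I_r^\oplus$. By Chebyshev's inequality, \eqref{eq:level} therefore also holds with $(r+\rho,s,l)$ replaced by
\[
\big(r,\ s/2,\ l+C\omega(s)^{1/\nu}+C\rho^{-1}As^{\nu/2}\big).
\]

We start from $(\frac58,s_0,0)$ and iterate, using $\rho=\frac1{16n^2}$ in the $n$-th step. The radii stay above $\frac12$. By \eqref{eq:hardy}, the levels stay below $C+CAs_0^{\nu/2}$, which is at most $A/2$ if $s_0$ is small and $A$ is large. Hence $u\ge e^{-A/2}-e^{-A}$ in $Q^\oplus_{1/2}$.
\end{proof}

\begin{lemma}\label{lem:RH}
For $p\in(0,1)$ and $\frac12\le r<r+\rho\le1$ there is $C=C(d,\alpha,\Lambda,p,\rho)$ with
\[
\|(1+u)^p\|_{L^{\sqrt\kappa}(Q^\ominus_r)}\le C\|(1+u)^p\|_{L^1(Q^\ominus_{r+\rho})}.
\]
\end{lemma}

\begin{proof}
We compensate the drift by a weight. By \eqref{eq:compare}, $\cH=\{\zeta\in L^2(B):\cD(\zeta)<\infty\}$ is a Hilbert space with norm $\|\zeta\|_\cH^2=\cD^k(\zeta)+\int_B\zeta^2$. By \eqref{eq:sob}, $\int\tau^2\zeta^2W\le C\|\zeta\|_\cH^2$. Given $A>0$, the Riesz representation theorem thus provides $\psi\in\cH$ with
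\begin{equation}\label{eq:psi}
\cD^k(\psi,\zeta)+\int_B\psi\zeta=A\int\tau^2W\zeta\qquad\text{for all }\zeta\in\cH,
\end{equation}
where $\cD^k(\cdot,\cdot)$ is the associated bilinear form. Testing with $\psi_-$ shows that $\psi\ge0$. Put $h=e^{-\psi}\le1$, $v=(1+u)^{p/2}$ and $g=\sqrt h\,v$. The constants in Steps 1--3 do not depend on $A$.

\emph{Step 1: The main term.} Let $P$ be as in Lemma~\ref{lem:alg}, with $U=1+u$. By concavity, $P_{xy}\ge v_y^2-v_x^2$. Therefore
\[
h_xP_{xy}+h_yP_{yx}\ge c(h_x\wedge h_y)(v_x-v_y)^2-(h_x-h_y)(v_x^2-v_y^2).
\]
The inequality $s-1-\log s\ge(\sqrt s-1)^2$, used for $s=h_y/h_x$ and $s=h_x/h_y$, gives for $\zeta\ge0$
\[
-(h_x-h_y)(\zeta_x-\zeta_y)\ge(\psi_x-\psi_y)(h_x\zeta_x-h_y\zeta_y)+(\zeta_x+\zeta_y)\big(\sqrt{h_x}-\sqrt{h_y}\big)^2 .
\]
We take $\zeta=v^2\wedge n$, integrate against $\sigma^2k$, and use \eqref{eq:psi} for $h\zeta$ together with $\psi h\le1$. Since $h,v^2\in\cH$, we may let $n\to\infty$. Altogether,
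\begin{equation}\label{eq:gain}
\iint\sigma^2(h_xP_{xy}+h_yP_{yx})k\ge c\,\mathcal G+A\int\tau^2g^2W-\int_Bv^2,
\end{equation}
where
\[
\mathcal G=\iint\sigma^2\Big((h_x\wedge h_y)(v_x-v_y)^2+(v_x^2+v_y^2)\big(\sqrt{h_x}-\sqrt{h_y}\big)^2\Big)k<\infty .
\]

\emph{Step 2: Comparison of energies.} With $D_{xy}=\sqrt{h_x}\,(v_x-v_y)_+$, we claim that
\begin{equation}\label{eq:G}
\cD(g)+\iint\sigma^2D^2(J+K_s)\le C\mathcal G .
\end{equation}
By truncation and Fatou's lemma we may assume that $v$ is bounded. For $\xi\in\R$, the real and imaginary parts of $\Phi^\xi=\sqrt h\,v^{1+\mathrm i\xi}$ then belong to $\cH$, and $\cD^k(\Phi^\xi)\le2(1+\xi^2)\mathcal G$. Let $\xi$ be a standard Gaussian variable and $l=\log(v_x/v_y)$. Then
\[
\mathbb E|\Phi^\xi_x-\Phi^\xi_y|^2=g_x^2+g_y^2-2g_xg_ye^{-l^2/2}\ge\max\big\{(g_x-g_y)^2,\ g_x^2(1-e^{-l^2})\big\}.
\]
Moreover, $g_x^2(1-e^{-l^2})\ge\frac12g_x^2(1\wedge l^2)\ge\frac12D_{xy}^2$. So \eqref{eq:G} follows by applying \eqref{eq:compare} to $\Phi^\xi$ and taking expectations.

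\emph{Step 3: The energy estimate.} We use Lemma~\ref{lem:test} with $\Theta=phU^{p-1}$. By Lemma~\ref{lem:alg}, $(h_xP_{xy})_-\le\min\{2g_xD_{xy},v_x^2\}$. With \eqref{eq:gain}, \eqref{eq:G} and Young's inequality we obtain
\[
\ddt\int\tau^2g^2\ge c\,\cD(g)+(A-C_1)\int\tau^2g^2W-C\int_Bv^2 .
\]
Fix $A=C_1$. Then \eqref{eq:sob}, the cutoff in time used for \eqref{eq:energy}, and H\"older's inequality as in \eqref{eq:parsob} give
\[
\|hv^2\|_{L^\kappa(Q^\ominus_r)}\le C\|v^2\|_{L^1(Q^\ominus_{r+\rho})}.
\]
By H\"older's inequality, it now suffices to show that $\int_{B_r}e^{N\psi}\le C$, where $\frac1N=\kappa^{-1/2}-\kappa^{-1}$.

\emph{Step 4: Integrability of the weight.} Define $\omega$ with $\mathrm d\mu=\tau^{2/(1-\nu)}\dd x$ and $V=\tau^{-2\nu/(1-\nu)}W$ on $\{\tau>0\}$. Then $V\dd\mu=\tau^2W\dd x$ and $\int V^{1/\nu}\dd\mu\le\int W^{1/\nu}\le C$. Suppose that $l\ge0$ and $\mu(\psi>l)\le s$. Testing \eqref{eq:psi} with $\zeta=(\psi-l)_+$ gives
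\[
\|\zeta\|_\cH^2\le C\|\zeta\|_\cH\Big(\int_{\{\psi>l\}}V\dd\mu\Big)^{1/2}\le C\|\zeta\|_\cH\big(\omega(s)s^{1-\nu}\big)^{1/2}.
\]
By \eqref{eq:sob}, $\|\zeta^2\|_{L^{1/(1-\nu)}(\mu)}\le C\omega(s)s^{1-\nu}$. Hence $\mu(\psi>l')\le s/2$ whenever $l'>l+C\omega(s)^{1/2}$. By Young's inequality we may take $l'=l+\frac1{2N}+C'\omega(s)^{1/\nu}$. Iterating from $l=0$, $s=|B_1|$ and using \eqref{eq:hardy}, we get
\[
\mu\Big(\psi>\frac n{2N}+C\Big)\le2^{-n}|B_1|\qquad(n\ge0).
\]
Since $e^{1/2}<2$ and $\mu$ is the Lebesgue measure on $B_r$, it follows that $\int_{B_r}e^{N\psi}\le C$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:half}. We apply \eqref{eq:energy} to $u/\eps$ with $p=-p_*$, $r=\frac58$ and $\rho=\frac18$. With $\delta$ and $a$ from Lemma~\ref{lem:measure},
\[
\sup_{t\in I^\oplus_{5/8}}|\{u(t)<\eps\}\cap B_{5/8}|\le C\int_{Q^\oplus_{3/4}}(1+u/\eps)^{-p_*}\le C\big(\delta+(\eps/a)^{p_*}\big).
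\]
This is at most $s_0$ for suitable $\delta$ and $\eps$. Then Lemma~\ref{lem:DG} gives $u\ge c\eps$ in $Q^\oplus_{1/2}$, which is Proposition~\ref{prop:growth} with a uniform constant. In Proposition~\ref{prop:L1}, two applications of Lemma~\ref{lem:RH}, with $p=p_n$ and $p=\sqrt\kappa\,p_n$, give $X_{n-1}\le CX_n^\kappa$ for $1\le n\le n_0$. So that proposition is uniform as well. Only these two propositions were used to derive \eqref{eq:wHI} and \eqref{eq:HR}.
\end{proof}

\end{document}
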